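\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\Iin}{\mc I_{\mathrm{in}}}
\newcommand{\Iex}{\mc I_{\mathrm{ex}}}
\newcommand{\Itr}{\mc I_{\mathrm{tr}}}

\begin{document}

\title{Large deviations for a driven tracer in the one-dimensional symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nearest-neighbour symmetric exclusion process on $\bb Z$ in which one particle, the tracer, jumps to the right at rate $p$ and to the left at rate $q$, with $p>q>0$. For every such bias and every density we prove a large deviation principle at speed $\sqrt t$ for the position of the tracer. It follows from a joint principle for the tracer and the trajectories of the other particles, with matching bounds on all paths. The dynamical part of the rate function has two components. The first is the quadratic action of macroscopic fluctuation theory, restricted to paths that satisfy a transmission condition at the tracer. The second is linear, and measures the separation of the tracer from the particles that it pushes.
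\end{abstract}

\section{Introduction}

\subsection{Background}
A particle pulled through a crowded channel, in which overtaking is impossible, is a basic example of a probe that drives its surroundings out of equilibrium. The standard model is the symmetric exclusion process on $\bb Z$ with one biased particle. Without bias, this particle moves by order $t^{1/4}$ in time $t$ \cite{Ar}. With bias, it builds a pile in front of itself and advances by order $\sqrt t$. This was predicted in \cite{BOMR} and proved by Landim, Olla and Volchan \cite{LOV}. Fluctuations in the equilibrium situation, where a density step balances the bias, were obtained in \cite{LV}.

For the unbiased particle, large deviations are well understood. Sethuraman and Varadhan \cite{SV} proved a large deviation principle (LDP), and Imamura, Mallick and Sasamoto \cite{IMS} computed the rate function for Bernoulli initial data. Both works use the fact that the tracer can be read off from an ordinary exclusion process. This fails as soon as there is a bias.

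For the driven tracer, the distribution was computed in the limit of high density in \cite{IBMOV}. Dandekar and Mallick \cite{DM} and Grabsch, Rizkallah, Illien and B\'enichou \cite{GRIB} gave a hydrodynamic description of its fluctuations, in the spirit of macroscopic fluctuation theory \cite{MFT}, and analysed it at high density and at small bias, respectively. To our knowledge no LDP has been proved for the driven tracer. We prove one here for all densities and all rates $p>q>0$.

\subsection{The model and result at a glance}
Put the tracer at the origin and occupy each other site independently with probability $\rho$. Give the $k$-th particle to the right of the tracer the label $k\in\bb Z$, and subtract $k$ from its position. Rescale labels and positions by $n$ and time by $n^2$. The configuration becomes a nondecreasing function $X_t(m)$ of the label $m\in\bb R$. If $g$ is its slope, the local density of empty sites is $\phi=g/(1+g)$. A jump of $X_t$ is a macroscopic empty region.

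The typical evolution solves
\[
\partial_tX=\partial_m\phi\quad(m\ne0),\qquad p\,\phi(t,0+)=q\,\phi(t,0-).
\]
We show that the probability of seeing a path $X$ up to time $T$, with the tracer ending at $z$, decays exponentially in $n$ at the rate
\begin{equation}\label{glance}
\Iin(X_0)+\int_0^T\!\!\int_{\bb R}\frac{(\partial_tX-\partial_m\phi)^2}{4\phi}\,dm\,dt+\big(X_T(0+)-z\big)\log\frac pq .
\end{equation}
The first term is the cost of the initial profile. The rate is infinite if the condition at $m=0$ is violated, or if $z\notin[X_T(0-),X_T(0+)]$. For a smooth path with density $\rho$ and current $j$ in the original space variable $y$, the second term is the familiar action $\iint(j+\partial_y\rho)^2/(4\rho(1-\rho))$.

The third term has a simple origin. If the region behind the tracer is empty, the tracer can run back across it in a negligible time. Each step then costs $\log(p/q)$, and this is of the same order as the cost of the collective fluctuations.

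\subsection{Discussion}
Our general scheme is that of Kipnis, Olla and Varadhan \cite{KOV}. As in \cite{LOV}, we work with the gaps between particles, which form a zero-range process with one asymmetric bond. As in the work of Avena, Jara and V\"ollering \cite{AJV} on a walk that does not act on its environment, we prove a joint LDP and then contract it, and we use an energy estimate to give a meaning to the density at the position of the walker.

Three difficulties are specific to the present problem. The gaps have only exponential tails, so that empty regions have finite cost. The action is not convex in $X$. Finally, the condition at the tracer is nonlinear in $X$, and mollification destroys it. The lower bounds for zero-range processes in \cite{BKL,FG} concern homogeneous dynamics and absolutely continuous profiles, and do not cover this situation.

For the upper bound, we compute the evolution of the squared positions before and after passing to the limit. This is the quantity used in the $H^{-1}$ method, see \cite{FS}. Comparing the two results replaces the block estimates and locates the tracer. For the lower bound, we use two approximations that preserve the condition at the tracer exactly. A M\"obius transformation of the density removes jammed regions, and the nonlinear resolvent of the hydrodynamic equation makes the driving field bounded. Rough initial profiles are treated by running the hydrodynamic equation forwards and then backwards, as in \cite{BLM}.

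We do not treat the totally asymmetric tracer $q=0$, and we do not solve the variational problem in closed form.

\subsection{Organization of the article}
Section \ref{s:model} defines the model and Section \ref{s:results} states the results. Section \ref{s:mart} introduces the exponential martingales. Section \ref{s:super} contains two superexponential estimates. In Section \ref{s:energy} we prove the energy estimates and identify the limit paths. Sections \ref{s:upper} and \ref{s:lower} give the upper and the lower bound.

\section{The model}\label{s:model}

\subsection{The particles}
Fix $p>q>0$ and $T>0$, and put $f=\log(p/q)$. The particles have positions $x_k(t)\in\bb Z$, $k\in\bb Z$, with $x_k<x_{k+1}$. Particle $k$ attempts to jump to the right at rate $c_k^+$ and to the left at rate $c_k^-$. Here $c_0^+=p$, $c_0^-=q$ and $c_k^\pm=1$ for $k\neq0$. Jumps to occupied sites are suppressed.

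The scaling parameter $n$ runs through an arbitrary sequence of reals tending to infinity. We omit integer parts. Set
\[
\xi_k(t)=x_k(n^2t)-k,\qquad \eta_k=\xi_{k+1}-\xi_k\ge0,\qquad
X^n_t(m)=\frac{\xi_{\lfloor nm\rfloor}(t)}n,\qquad z^n_t=\frac{\xi_0(t)}n .
\]
Attach to label $k$ two Poisson clocks of rates $n^2c_k^\pm$. When they ring, $\xi_k$ is replaced by
\[
\min(\xi_k+1,\xi_{k+1})\qquad\text{and}\qquad\max(\xi_k-1,\xi_{k-1}),
\]
respectively. These maps are monotone and commute with the addition of constants. This gives the following \emph{comparison principle}. Suppose that two systems use the same clocks for $k_1<k<k_2$. If $\xi_k\le\tilde\xi_k+C$ initially for these labels, and throughout $[0,t]$ for $k=k_1,k_2$, then the inequality holds for all of them throughout $[0,t]$.

The jump rates, before speeding up, are $r_k^+=c_k^+\mathbf 1_{\eta_k>0}$ and $r_k^-=c_k^-\mathbf 1_{\eta_{k-1}>0}$. Define
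\[
\sigma_k=\begin{cases}p\,\mathbf 1_{\eta_k>0},&k\ge0,\\ q\,\mathbf 1_{\eta_k>0},&k<0,\end{cases}
\qquad\qquad
\mu_k=\begin{cases}p,&k>0,\\1,&k=0,\\q,&k<0.\end{cases}
\]
For every $k$, including $k=0$, we then have
\begin{equation}\label{gradient}
\mu_kr_k^+=\sigma_k,\qquad \mu_kr_k^-=\sigma_{k-1}.
\end{equation}

\subsection{The confined system}
Freezing the two particles with labels $\pm Mn$ gives the \emph{system confined to} $[-M,M]$. We call $W_\pm=\xi_{\pm Mn}/n$ its \emph{walls}. It is a finite Markov chain, reversible for
\begin{equation}\label{pi}
\pi(\xi)\propto(p/q)^{\xi_0}.
\end{equation}
If the walls stay bounded, there are at most $e^{Cn}$ configurations and $\min\pi\ge e^{-Cn}$.

\subsection{Profiles and paths}
Let $\mc X$ be the space of nondecreasing functions on $\bb R$, up to null sets, with the metric
\[
d(X,Y)=\sum_{L\ge1}2^{-L}\min\big(1,\|X-Y\|_{L^2(-L,L)}\big).
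\]
For paths we write $D(X,Y)=\sup_td(X_t,Y_t)$. A prime denotes $\partial_m$. The Stieltjes measure of $X$ has the Lebesgue decomposition $dX=g\,dm+dX^{\rm s}$.

Let $a(m)=p$ for $m>0$ and $a(m)=q$ for $m\le0$. We say that $X$ has \emph{pressure} $u$ on an interval $J$ if $u$ is continuous, $0\le u\le a$, and
\begin{equation}\label{pressure}
(a-u)\,dX=u\,dm\qquad\text{as measures on }J.
\end{equation}
In other words $g=u/(a-u)$ almost everywhere, and $dX^{\rm s}$ is carried by $\{u=a\}$. Thus $u=a\phi$, and continuity of $u$ at $0$ is the condition $p\phi(0+)=q\phi(0-)$. If $X,\tilde X$ have pressures $u,\tilde u$, then treating the absolutely continuous and singular parts separately gives
\begin{equation}\label{mono}
(u-\tilde u)\,d(X-\tilde X)\ge p^{-1}(u-\tilde u)^2\,dm .
\end{equation}

A path of nondecreasing functions is \emph{regular} on an open interval $J$ if it belongs to $H^1([0,T];L^2_{\rm loc}(J))$, if $X_t$ has a pressure $u_t$ on $J$ for a.e.\ $t$, and if $u\in L^2([0,T];H^1_{\rm loc}(J))$.

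A path is \emph{confined} to $J=[-M,M]$, with walls $W_\pm$, if it takes values in $[W_-,W_+]$ and the same conditions hold with $L^2(J)$ and $H^1(J)$. In this case $X_t$ is extended by $W_\pm$ outside $J$, and \eqref{pressure} includes the atoms of $dX_t$ at $\pm M$.

In both cases we set
\begin{equation}\label{action}
b=\partial_tX-\frac{u'}a,\qquad \Iex^J(X)=\int_0^T\!\!\int_J\frac{a\,b^2}{4u}\,dm\,dt,
\end{equation}
with $0/0=0$. Note that $\iint b^2\le4\,\Iex^J(X)$.

\section{Main results: large deviations}\label{s:results}
We use the terminology of \cite{DZ}. Unless stated otherwise, the speed is $n$.

\subsection{The initial distribution}
We assume that the initial configuration is independent of the clocks, and that $X^n_0$ satisfies an LDP in $\mc X$ with a good rate function $\Iin$. This includes deterministic configurations with $X_0^n$ convergent.

It also includes the \emph{Bernoulli initial condition}. Here $x_0(0)=0$, and the positive and negative sites are occupied independently with probabilities $\rho_+$ and $\rho_-$ in $(0,1)$. The gaps are then independent geometric variables. Put
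\[
\lambda_\pm=-\log(1-\rho_\pm),\qquad S(g)=(1+g)\log(1+g)-g\log g .
\]
The sample path LDP of Lynch and Sethuraman \cite{LS}, applied on each bounded interval of labels, gives
\[
\Iin(X)=\sum_\pm\Big\{\int_{\pm m>0}\big(\lambda_\pm g-\log\rho_\pm-S(g)\big)dm+\lambda_\pm\Big(|X(0\pm)|+\int_{\pm m>0}dX^{\rm s}\Big)\Big\}
\]
if $X(0-)\le0\le X(0+)$, and $\Iin(X)=\infty$ otherwise.

\subsection{Large deviations for the tracer}
Let $\Iex(X)=\Iex^{\bb R}(X)$ if $X$ is regular on $\bb R$, and $\Iex(X)=\infty$ otherwise. For $Y\in\mc X$ let
\[
\Itr(z|Y)=\begin{cases}f\cdot\big(Y(0+)-z\big),&Y(0-)\le z\le Y(0+),\\ \infty,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{t1}
Under the Bernoulli initial condition, $x_0(t)/\sqrt t$ satisfies an LDP as $t\to\infty$, with speed $\sqrt t$ and good rate function
\[
\mc I(z)=\inf_X\big\{\Iin(X_0)+\Iex(X)+\Itr(z|X_1)\big\},
\]
where the infimum is over paths with $T=1$. The function $\mc I$ vanishes at exactly one point, and
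\begin{equation}\label{GC}
\mc I(-z)=\mc I(z)+z\log\frac{p(1-\rho_+)}{q(1-\rho_-)} .
\end{equation}
\end{theorem}

We deduce this from the following joint statement.

\begin{theorem}\label{t2}
For any initial distribution as above, the pair $(X^n,z^n_T)$ satisfies an LDP in $\mc D([0,T];\mc X)\times\bb R$, with the Skorohod topology on the first factor. The rate function is good and equals
\[
\Iin(X_0)+\Iex(X)+\Itr(z|X_T).
\]
\end{theorem}

Until Section \ref{s:end}, initial configurations are deterministic. We write $\bb P_\xi$ when the initial configuration $\xi$ needs to be displayed.

\section{Exponential martingales}\label{s:mart}
Let $G_k(t)$ be bounded, predictable, and zero for all but $O(n)$ labels. In the confined system we also require $G_{\pm Mn}=0$. Define
\begin{align}
\mc N^n(G)&=\frac1{n^2}\sum_k\mu_k\int_0^TG_k\,d\xi_k+\int_0^T\sum_k\sigma_k(G_{k+1}-G_k)\,dt,\label{N}\\
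\mc Q^n(G)&=\frac1{2n}\int_0^T\sum_k\mu_k(\sigma_k+\sigma_{k-1})G_k^2\,dt.\notag
\end{align}
Multiplying the rates $r_k^\pm$ by $\exp(\pm\mu_kG_k/n)$ defines a new law. Its density is the value at time $T$ of a positive martingale of mean one. By \eqref{gradient}, Taylor expansion and summation by parts, this density equals
\begin{equation}\label{mart}
\exp\big\{n\big(\mc N^n(G)-\mc Q^n(G)\big)+O(1)\big\}.
\end{equation}

We write $\mathrm{Ent}(\bb Q|\bb P)$ for the relative entropy, and use two forms of the entropy inequality. For any event $E$,
\begin{equation}\label{ent1}
\bb Q(E)\log\frac1{\bb P(E)}\le \mathrm{Ent}(\bb Q|\bb P)+\log2 .
\end{equation}
For any variables $V_1,\dots,V_j$,
\begin{equation}\label{ent2}
\bb E_{\bb Q}\max_iV_i\le\frac1n\Big(\mathrm{Ent}(\bb Q|\bb P)+\log j+\max_i\log\bb E\,e^{nV_i}\Big).
\end{equation}

\section{The superexponential estimates}\label{s:super}

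\subsection{Continuity in time}
\begin{lemma}\label{l:tight}
For all $L,R,\delta,K>0$ there are $s,R'>0$ with the following property. If $n$ is large and $|X_0^n|\le R$ on $[-L-1,L+1]$, then with probability at least $1-e^{-Kn}$,
\[
\sup_{t\le T,\,|m|\le L}|X^n_t(m)|\le R',\qquad \sup_{|t-t'|\le s}\|X^n_t-X^n_{t'}\|_{L^2(-L,L)}\le\delta .
\]
For the confined system with bounded walls the same holds with $L=M$.
\end{lemma}
\begin{proof}
Let $F\in C_c^\infty(\bb R)$, supported in $(-M,M)$ in the confined case, and put $Y_t=\int aFX^n_t\,dm$. Take $G_k=n\mu_k^{-1}\int_{k/n}^{(k+1)/n}aF\,dm$. This sequence has bounded variation, so $Y_t-Y_{t'}$ differs from $\mc N^n(G\mathbf 1_{(t',t]})$ by at most $C|t-t'|$. Doob's inequality for the martingales \eqref{mart} associated with $\pm\theta G$ gives
\[
\bb P\Big(\sup_{t'\le t\le t'+s}|Y_t-Y_{t'}|>\delta\Big)\le \exp\big\{-n\big(\theta(\delta-Cs)-C\theta^2s\big)+O(1)\big\}.
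\]
First take $s=T$, $\theta=1$, $\delta$ large, and $F\ge0$ supported in $(L,L+1)$ or $(-L-1,-L)$. Since $X^n_t$ is monotone, this gives the first bound.

Monotone functions bounded by $R'$ form a compact subset of $L^2(-L,L)$. Finitely many test functions therefore control the $L^2$ distance on it to any given precision. Taking $\theta$ large and then $s$ small gives the second bound.
\end{proof}

\subsection{Distant particles}
Consider only the labels $|k|<Mn$, with their clocks and their initial positions. We define two evolutions of these labels. In $\xi^+$, the leftmost particle never jumps left and the rightmost one is never blocked on its right. In $\xi^-$, the rightmost particle never jumps right and the leftmost one is never blocked on its left. By monotonicity, $\xi^-\le\xi\le\xi^+$ whatever the other particles do.

\begin{lemma}\label{l:local}
For all $L,\delta,K>0$ there is $M>L+1$ such that, for large $n$ and every initial configuration, the event
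\[
\Lambda=\big\{\xi^+_k(t)-\xi^-_k(t)\le\delta n\ \text{ for all }|k|\le Ln,\ t\le T\big\}
\]
has probability at least $1-e^{-Kn}$.
\end{lemma}
\begin{proof}
Regard $\eta^+_k-\eta^-_k$, for $-Mn<k<Mn-1$, as a signed number of discrepancies at site $k$. Initially there are none. They are created at rate $n^2$ at each of the two end sites. They disappear when they jump to one of the outer sites $-Mn$, $Mn-1$, or when they meet one of opposite sign.

A discrepancy leaves site $k$ only if exactly one of $\eta_k^\pm$ vanishes, and we let the oldest one at the site make the jump. Away from the tracer, each discrepancy thus jumps to both sides at the same predictable rate, which is at most $n^2$.

Call a discrepancy \emph{successful} once it has visited $[-Ln-1,Ln]$. For $|k|\le Ln$, the difference $\xi_k^+-\xi_k^-$ changes only when a discrepancy passes between sites $k-1$ and $k$. Successive passages of the same discrepancy cancel. Hence the difference is at most the number of successful discrepancies.

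Let $d_k$ be the distance from $k$ to the outer sites, and put
\[
v(t,k)=1+e^{2(T-t)}\sinh(d_k/n).
\]
Outside $[-Ln-1,Ln]$ the discrete Laplacian satisfies $0\le n^2\Delta v\le-\partial_tv$. Let $\Pi_t$ be the product of $v$ over the discrepancies, where the factor of a successful one is frozen for ever at the moment of success. Motion and annihilation give a nonpositive drift, and creation gives a drift at most $4ne^{2T}\Pi_t$. So $\bb E\,\Pi_T\le\exp(4Te^{2T}n)$. Each successful discrepancy contributes a factor at least $1+\sinh(M-L-1)$. Markov's inequality gives the claim for $M$ large.
\end{proof}

\section{The energy estimates}\label{s:energy}

\subsection{Limit points of the confined system}
Let $u^n(t,m)=\sigma_{\lfloor nm\rfloor}(t)$. We view $u^n$ and $z^n$ as elements of bounded subsets of $L^2$, with the weak topology.

\begin{proposition}\label{p:limit}
Consider systems confined to $J=[-M,M]$, with convergent walls, under laws $\bb Q_n$ satisfying $\mathrm{Ent}(\bb Q_n|\bb P)\le cn+o(n)$. The laws of $(X^n,u^n,z^n)$ are tight. For any limit point $(X,u,z)$, almost surely $X$ is a confined path with pressure $u$, and $z_t=X_t(0+)$ for a.e.\ $t$. Moreover $E\,\Iex^J(X)\le c$.
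\end{proposition}
\begin{proof}
Tightness, and continuity of $X$ in $L^2(J)$, follow from Lemma \ref{l:tight} and \eqref{ent1}. Clearly $0\le u\le a$ and $z_t\le X_t(0+)$ almost everywhere.

\emph{Step 1: $u$ has finite energy.} Let $\psi$ have norm one in $L^2(\pi)$, and put $\mc D_k=E_\pi[r_k^+(\psi(\xi+e_k)-\psi(\xi))^2]$. The Dirichlet form of $\psi$ is $n^2\sum_k\mc D_k$. By \eqref{gradient}, detailed balance and the Cauchy--Schwarz inequality,
\[
\big|E_\pi[(\sigma_k-\sigma_{k-1})\psi^2]\big|=\mu_k\big|E_\pi[r_k^+(\psi(\xi)^2-\psi(\xi+e_k)^2)]\big|\le C\mc D_k^{1/2}.
\]
This holds for $k=0$ as well. Let $G$ be smooth with compact support in $(0,T)\times(-M,M)$, and put $G_k(t)=G(t,k/n)$. The Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{KL} and $\min\pi\ge e^{-Cn}$ give
\[
\bb E\exp\int_0^T\Big\{n\sum_k\sigma_k(G_{k+1}-G_k)-C\sum_kG_k^2\Big\}dt\le e^{Cn},
\]
with $C$ independent of $G$. Apply \eqref{ent2} to finitely many $G$, let $n\to\infty$, and then exhaust a countable dense family. We get $E\sup_G\iint(uG'-CG^2)<\infty$. Hence $u\in L^2([0,T];H^1(J))$ almost surely. In particular, for a.e.\ $t$ the function $u_t$ is continuous and $u_t\le a$ everywhere, including at $m=0$.

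\emph{Step 2: the action.} The same argument applied to \eqref{mart} gives
\[
E\sup_G\iint\big(-aX\partial_tG+uG'-auG^2\big)\le c .
\]
By the Riesz theorem, $a\partial_tX=u'+ab$ for a function $b$ such that $\iint ab^2/(4u)$ equals the supremum. Thus $X\in H^1([0,T];L^2(J))$, and $\mc N^n(G)$ converges to $\iint abG$, jointly in law with $(X^n,u^n,z^n)$.

\emph{Step 3: $u$ is the pressure.} Let $\ell$ be the affine function equal to the walls at $\pm M$. Put $Z_k=\xi_k/n-\ell(k/n)$ and $Z=X-\ell$. Let $\omega$ be smooth on $[0,T]\times J$ and vanish for $t$ near $0$ and $T$. We expand the total increment of $\frac1{2n}\sum_k\mu_k\omega_kZ_k^2$, which is zero. Since $Z_{\pm Mn}=0$, we may use \eqref{N} with the left limits of $\omega_kZ_k$, and obtain
\begin{equation}\label{virial}
\begin{split}
0={}&\int_0^T\frac1{2n}\sum_k\mu_k\,\partial_t\omega_k\,Z_k^2\,dt+\mc N^n(\omega Z)\\
&-\int_0^T\sum_k\sigma_k(\omega_{k+1}Z_{k+1}-\omega_kZ_k)\,dt+\frac1{2n^3}\sum_k\mu_k\int_0^T\omega_k\,|d\xi_k| .
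\end{split}
\end{equation}
The first term tends to $\frac12\iint a\,\partial_t\omega\,Z^2$. We pass to the limit in the other three.

Let $V$ be the last term minus its $\bb P$-compensator. It has jumps of size $O(n^{-3})$ at rate $O(n^3)$, so $\log\bb E e^{\pm\theta nV}=o(1)$ for each $\theta$. By \eqref{ent2}, $V\to0$ under $\bb Q_n$. By \eqref{gradient}, the compensator tends to $\iint\omega u$.

For the second term, mollify $\omega Z$ at scale $\kappa$, using only the past in the time variable, and cut it off near $\pm M$. This gives a smooth predictable field $G^\kappa$ that depends continuously on $X^n$. So $\mc N^n(G^\kappa)$ tends to $\iint abG^\kappa$. By \eqref{mart} and \eqref{ent2}, for each $\theta>0$,
\[
\bb E_{\bb Q_n}|\mc N^n(\omega Z-G^\kappa)|\le c/\theta+\theta\,\bb E_{\bb Q_n}\mc Q^n(\omega Z-G^\kappa)+o(1).
\]
Let $n\to\infty$, $\kappa\to0$ and $\theta\to\infty$, in this order. We find that the second term tends to $\iint ab\,\omega Z$.

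For the third term, write
\[
\omega_{k+1}Z_{k+1}-\omega_kZ_k=\omega_k(\eta_k-\ell')/n+(\omega_{k+1}-\omega_k)Z_{k+1}.
\]
The product $\sigma_k\eta_k$ is linear in $\eta_k$: it equals $p\eta_k$ for $k\ge0$ and $q\eta_k$ for $k<0$. Summing by parts on each side of the tracer shows that $\int\frac1n\sum_k\omega_k\sigma_k\eta_k\,dt$ tends to $\iint\omega\,d\nu_t\,dt$, where
\[
\nu_t=a\,dX_t+(p-q)\big(X_t(0+)-z_t\big)\delta_0 .
\]

The limit of \eqref{virial} is therefore
\[
\iint\omega\,d\nu_t\,dt-\iint\omega u=\iint\Big(\tfrac12a\,\partial_t\omega\,Z^2+ab\,\omega Z+u(\omega\ell'-\omega'Z)\Big).
\]
Now multiply $a\partial_tX=u'+ab$ by $\omega Z$ and integrate by parts in $t$ and $m$. This shows that the right-hand side also equals $\iint\omega u\,dX_t\,dt$, with the atoms at $\pm M$ included. As $\omega$ is arbitrary, for a.e.\ $t$,
\[
(a-u_t)\,dX_t+(p-q)\big(X_t(0+)-z_t\big)\delta_0=u_t\,dm .
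\]
Both measures on the left are nonnegative, and the right-hand side has no atom. Hence $z_t=X_t(0+)$, and \eqref{pressure} holds.
\end{proof}

\subsection{Some properties of paths with finite cost}
\begin{lemma}\label{l:fisher}
Let $X$ be regular on an open interval $J\ni0$, with $\Iex^J(X)<\infty$. Then $t\mapsto X_t(0+)$ is continuous on $[0,T]$. For $\zeta\in C_c^\infty(J)$ with $\zeta(0)=1$,
\[
\iint\zeta^2\frac{(u')^2}u\le C\Big(1+\Iex^J(X)+\int\zeta^2\,dX_0+\int\zeta^2\,dX_T\Big),
\]
where $C$ depends only on $\zeta,p,q,T$.
\end{lemma}
\begin{proof}
Work in $L^2$ of a compact subinterval of $J$ that contains the support of $\zeta$ in its interior. For $\theta\in(0,1]$ and nondecreasing $Y$, with $dY=g\,dm+dY^{\rm s}$, let
\[
\mc F(Y)=\int\zeta^2\log(a+\theta)\,dY-\int\zeta^2S_\theta(m,g)\,dm,\qquad
S_\theta(m,g)=\int_0^g\log\frac{a+\theta}{\frac{ah}{1+h}+\theta}\,dh .
\]
Put $\mc F=\infty$ for other $Y$. The function $S_\theta$ is concave in $g$, and $0\le S_\theta\le S(g)=o(g)$. So the second term of $\mc F$, with its sign, is convex and lower semicontinuous (see \cite{GS}). The first term equals
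\[
-Y(0+)\log\frac{p+\theta}{q+\theta}-\int(\zeta^2)'\log(a+\theta)\,Y\,dm .
\]
It is linear. It is also lower semicontinuous, because $Y(0+)$ is the infimum of the averages of $Y$ over $(0,\epsilon)$.

If $X$ has pressure $u$, then concavity of $S_\theta$, the bound $u\le a$ and \eqref{pressure} give
\[
\mc F(Y)-\mc F(X)\ge\int\zeta^2\log(u+\theta)\,d(Y-X).
\]
Thus $h_t=-(\zeta^2\log(u_t+\theta))'$ is a subgradient of $\mc F$ at $X_t$ for a.e.\ $t$.

We use the chain rule \cite[Lemme 3.3]{Br}. It states that if a path is $H^1$ in time with values in a Hilbert space, and a convex lower semicontinuous function has square integrable subgradients $h_t$ along it, then the function is absolutely continuous along the path, with derivative $\langle h_t,\partial_tX\rangle$. In particular $\mc F(X_t)$ is continuous. Its two terms are lower semicontinuous, so each is continuous. This proves the first claim.

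The chain rule and Young's inequality also give
\[
\mc F(X_0)-\mc F(X_T)=\iint\big(\zeta^2\log(u+\theta)\big)'\Big(\frac{u'}a+b\Big)\ge\frac1{2p}\iint\frac{\zeta^2(u')^2}{u+\theta}-C\big(1+\Iex^J(X)\big).
\]
Here we used that $(u+\theta)\log^2(u+\theta)$ is bounded. Finally $|\mc F(Y)|\le C(1+\int\zeta^2dY)$ uniformly in $\theta$, and we let $\theta\to0$.
\end{proof}

\begin{lemma}\label{l:smooth}
If $\Iex(X)=0$, then $X_t$ is a continuous function for every $t\in(0,T)$.
\end{lemma}
\begin{proof}
Let $z_t=X_t(0+)$, which is continuous in $t$. Let $\varrho_t$ be the image of Lebesgue measure under $m\mapsto y=m+X_t(m)$. Put $\rho=1-u/a$. On each half-line, $\partial_tX=-\rho'$ and $\rho\,(dm+dX)=dm$.

Let $F(t,y)$ be smooth with compact support in $\{0<t<T,\ y\ne z_t\}$. Integrating by parts on each half-line, with $y=m+X_t(m)$, gives
\[
0=\iint\big(\partial_tF-\rho'\,\partial_yF\big)dm\,dt=\iint\big(\partial_tF+\partial_y^2F\big)dm\,dt .
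\]
There are no boundary terms. Indeed $\partial_yF(t,z_t)=0$, and either $X_t(0-)=z_t$ or $\rho(t,0-)=0$.

So $\varrho$ solves the heat equation on each side of $z_t$, and $\varrho_t$ has a real analytic density on each side. A jump of $X_t$ would make this density vanish on an interval, and hence on a whole side. This is impossible, since each side has infinite mass.
\end{proof}

\section{The upper bound}\label{s:upper}
In this section $\bar X$ is a continuous path in $\mc X$.

\subsection{The upper bound for the profile}
\begin{proposition}\label{p:upper}
Let $y\in(-\infty,\infty]$ and $0<s\le T$. Suppose that along some sequence of initial configurations, and for some $\delta_n\to0$, the events
\[
E_n=\big\{D(X^n,\bar X)\le\delta_n,\ \ z^n_t<y\text{ for all }t\in[T-s,T]\big\}
\]
have probability at least $e^{-cn}$. Then $\Iex(\bar X)\le c$, and $\bar X_t(0+)\le y$ for a.e.\ $t\in[T-s,T]$.
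\end{proposition}
\begin{proof}
For $j\in\bb N$ apply Lemma \ref{l:local} with $L=j$, $\delta=1/j$ and $K=c+1$. Run the system confined to $[-M,M]$ with the same clocks and the same initial positions. Its walls converge along a subsequence.

Apply Proposition \ref{p:limit} to its law under $\bb P(\cdot\,|E_n\cap\Lambda)$, and select a realization $X^j$ of the limit whose action is at most $c$. It satisfies $|X^j_t-\bar X_t|\le1/j$ a.e.\ on $(-j,j)$ for all $t$. It also satisfies $X^j_t(0+)\le y+1/j$ for a.e.\ $t\in[T-s,T]$. The second claim follows.

By Lemma \ref{l:fisher}, the pressures $u^j$ are bounded in $L^2([0,T];H^1_{\rm loc}(\bb R))$. The functions $b^j$ are bounded in $L^2$. Take weak limits $u$ and $b$, so that $a\partial_t\bar X=u'+ab$. For a test function $\omega$, relation \eqref{pressure} for $X^j$ reads
\[
-(p-q)\int\omega(t,0)X^j_t(0+)\,dt+\iint X^j\big((\omega u^j)'-a\omega'\big)=\iint\omega u^j .
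\]
Every term converges, so $u$ is the pressure of $\bar X$. Since $b^2/u$ is jointly convex, weak lower semicontinuity gives $\Iex(\bar X)\le c$.
\end{proof}

\subsection{The upper bound for the tracer}
The \emph{pile} of size $\epsilon$ with wall $y$ is the system of the particles $0\le k<\epsilon n$, with particle $\epsilon n$ frozen at $\xi_{\epsilon n}=yn$ and no particle behind the tracer. We start it with all $\xi_k$ equal to $yn$.

By detailed balance, the pile has a stationary law under which the gaps are independent and $P(\eta_k\ge j)=(q/p)^j$. Our pile dominates the stationary one. Chebyshev's inequality therefore gives, for $0<\theta<f$ and all $t,\kappa\ge0$,
\begin{equation}\label{pile}
\bb P(z^n_t\le y-\kappa)\le C_\theta^{\epsilon n}e^{-\theta\kappa n}.
\end{equation}
The tracer jumps at rate $O(n^2)$. By stationarity, the probability that $z^n_t\le y-\kappa$ for some $t\le T$ obeys the same bound with an extra factor $Cn^2$.

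\begin{proposition}\label{p:upper2}
For every $z\in\bb R$,
\[
\lim_{\delta\to0}\varlimsup_{n\to\infty}\frac1n\log\sup_\xi\bb P_\xi\big(D(X^n,\bar X)<\delta,\ |z^n_T-z|<\delta\big)\le-\Iex(\bar X)-\Itr(z|\bar X_T).
\]
\end{proposition}
\begin{proof}
Proposition \ref{p:upper} with $y=\infty$ and a diagonal argument give the bound $-\Iex(\bar X)$. Since $X^n_T(-m)\le z_T^n\le X^n_T(m)$ for $m>0$, the event is empty for small $\delta$ unless $\bar X_T(0-)\le z\le\bar X_T(0+)$. It remains to treat the case $\Iex(\bar X)<\infty$ and $z<\bar X_T(0+)$.

Fix $y\in(z,\bar X_T(0+))$ and $\epsilon>0$. By Lemma \ref{l:fisher}, for small $s$ the minimum of $\bar X_t(0+)$ over $[T-s,T]$ exceeds $y$. For small $\delta$, the event $D(X^n,\bar X)<\delta$ then forces $X^n_t(\epsilon)\ge y$ on this time interval.

Let $\tau$ be the first time after $T-s$ at which $z^n_t\ge y$. By the second claim of Proposition \ref{p:upper}, the exponential rate of $\{D(X^n,\bar X)<\delta,\ \tau>T\}$ tends to $-\infty$ as $\delta\to0$.

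After time $\tau$, and as long as $X^n_t(\epsilon)\ge y$, the particles $0\le k<\epsilon n$ dominate a pile with wall $y$. We use the strong Markov property at $\tau$, the bound \eqref{pile}, and the bound for the profile on $[0,T-s]$. The quantity in the statement is then at most
\[
-\Iex\big(\bar X|_{[0,T-s]}\big)-\theta(y-z)+\epsilon\log C_\theta .
\]
Let $\epsilon\to0$, $s\to0$, $\theta\to f$ and $y\to\bar X_T(0+)$.
\end{proof}

\section{The lower bound}\label{s:lower}

\subsection{Approximation by paths with bounded driving field}
Fix a compact interval $J$ centred at $0$, walls $\pm W$, and $\epsilon\in(0,q)$. Let $\|\cdot\|$ be the norm of $L^2(J,a\,dm)$. Profiles take values in $[-W,W]$ and are extended by $\pm W$ outside $J$. If $X$ has a pressure $u\in H^1(J)$ on $J$, put $AX=-u'/a$. By \eqref{mono},
\begin{equation}\label{monoA}
\int a\,(AX-A\tilde X)(X-\tilde X)\,dm\ge p^{-1}\int(u-\tilde u)^2dm .
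\end{equation}
Let $\beta(m,u)=u/(a(m)-u)$. Let $\mc C$ be the closed convex set of profiles $Y$ with $dY\ge\beta(m,\epsilon)\,dm$ on $J$.

\begin{lemma}\label{l:res}
For $Y\in\mc C$ and $\lambda>0$, the equation $X+\lambda AX=Y$ has a unique solution $X=R_\lambda Y$, and its pressure is at least $\epsilon$. The map $R_\lambda$ is $1$-Lipschitz for $\|\cdot\|$ and for $\|\cdot\|_\infty$. If $AY$ is defined, then $\|AR_\lambda Y\|\le\|AY\|$.
\end{lemma}
\begin{proof}
For large $j$, let $\beta_j$ agree with $\beta$ for $0\le u\le a-1/j$, and extend it affinely to a $C^1$ function of $u\in\bb R$. Minimizing a coercive convex functional gives $u_j\in H^1(J)$ with
\[
\int\Big(\frac\lambda a u_j'v'+\beta_j(m,u_j)\,v\Big)dm=\int v\,dY\qquad\text{for all }v\in H^1(J).
\]
The choice $v=(\epsilon-u_j)^+$ gives $u_j\ge\epsilon$. The choice $v=1$ gives $\int\beta_j(m,u_j)\,dm=2W$. Let $X_j$ be the primitive of $\beta_j(m,u_j)$ that goes from $-W$ to $W$. The equation then says that $X_j-\lambda u_j'/a=Y$.

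Hence the $u_j$ are uniformly Lipschitz, and uniformly bounded because $\int\beta_j(m,u_j)\,dm=2W$. Along a subsequence, $u_j\to u$ uniformly and $X_j\to X$ in $L^2$. By Fatou's lemma, $u<a$ almost everywhere, so $u\le a$ everywhere. On the relatively open set $\{u<a\}$ we have $dX=\beta(m,u)\,dm$. Thus $u$ is the pressure of $X$, and $X+\lambda AX=Y$.

Uniqueness and the two statements about $\|\cdot\|$ follow from \eqref{monoA}. For the remaining one, let $X=R_\lambda Y$, $\tilde X=R_\lambda\tilde Y$ and $\kappa=\|Y-\tilde Y\|_\infty$. Let $\vartheta$ be a nondecreasing $C^1$ function whose zero set is $[-\kappa,\kappa]$. The measure $d\vartheta(X-\tilde X)$ has a nonnegative density with respect to $d(X-\tilde X)$. So \eqref{mono} gives $\int a(AX-A\tilde X)\,\vartheta(X-\tilde X)\ge0$, that is,
\[
\int a\,\big(X-\tilde X-Y+\tilde Y\big)\,\vartheta(X-\tilde X)\,dm\le0 .
\]
This forces $|X-\tilde X|\le\kappa$.
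\end{proof}

\begin{lemma}\label{l:dense}
Let $\hat X$ be regular on $\bb R$, with $\hat X_0$ continuous and $\Iex^{[-2M,2M]}(\hat X)<c$. For every $\delta>0$ there is a path $\tilde X$ confined to $J=[-M-1,M+1]$ such that
\[
\sup_t\|\tilde X_t-\hat X_t\|_{L^2(-M,M)}<\delta,\qquad\sup_{[-M,M]}|\tilde X_0-\hat X_0|<\delta,\qquad\Iex^{[-M,M]}(\tilde X)<c,
\]
and such that its driving field $H=a\tilde b/(2\tilde u)$ is bounded.
\end{lemma}
\begin{proof}
\emph{Step 1: positive pressure.} For $\alpha>1$ close to $1$, define a M\"obius map $\Theta$ on $[0,p]$ by
\[
\frac{q-\Theta(u)}{p-\Theta(u)}=\frac1\alpha\,\frac{q-u}{p-u}.
\]
It is increasing and fixes $q$ and $p$. Moreover $\epsilon:=\Theta(0)\ge(\alpha-1)/C$ and $|\Theta'-1|\le C(\alpha-1)$. A direct computation gives
\[
\frac{\Theta(u)}{q-\Theta(u)}=\frac{\alpha u}{q-u}+\gamma_-,\qquad
\frac{\Theta(u)}{p-\Theta(u)}=\frac{u}{\alpha(p-u)}+\gamma_+,
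\]
where $\gamma_-=(\alpha-1)p/(p-q)$ and $\gamma_+=(1-\alpha^{-1})q/(p-q)$.

Put $m^*=\alpha m$ for $m\le0$ and $m^*=m/\alpha$ for $m>0$, and define
\[
X^1_t(m)=\hat X_t(m^*)+\gamma_\pm m\qquad(\pm m>0).
\]
The two identities say that $X^1$ has the pressure $u^1(t,m)=\Theta(\hat u(t,m^*))$, which is continuous at $0$. We have
\[
u^1\ge\epsilon+\big(1-C(\alpha-1)\big)\hat u(t,m^*),\qquad|b^1-\hat b(t,m^*)|\le C(\alpha-1)|\hat u'(t,m^*)| .
\]
The error in $b^1$ has action $O((\alpha-1)^2/\epsilon)=O(\alpha-1)$ on $[-M,M]$, since $\hat u'$ is locally square integrable. So $X^1$ satisfies the three inequalities of the lemma when $\alpha$ is close to $1$. We fix such an $\alpha$.

\emph{Step 2: walls.} Let $\gamma\ge0$ be smooth inside $J$, zero on $[-M,M]$, and equal to $(M+1-|m|)^{-2/3}$ near the ends. Put $Y_t(m)=X^1_t(m)+\int_0^m\gamma$, and choose $W>\sup|Y|$.

This operation replaces $\rho=1-u^1/a$ by $\rho/(1+\gamma\rho)$. The new function vanishes at the ends of $J$. Its derivative is bounded by $|\rho'|+|\gamma'|(1+\gamma)^{-2}$, which is square integrable. So $Y$ is a confined path, with pressure $u\ge\epsilon$, and it agrees with $X^1$ on $[-M,M]$. In particular $Y_t\in\mc C$ for all $t$.

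\emph{Step 3: bounded field.} Let $Y^j$ be the piecewise linear interpolation of $Y$ in time, with $j$ equal steps. It takes values in $\mc C$, it is Lipschitz in time for $\|\cdot\|_\infty$, and it converges to $Y$ in $H^1([0,T];L^2(J))$.

Consider $X^{\lambda,j}=R_\lambda Y^j$. By Lemma \ref{l:res}, its pressure is at least $\epsilon$, and both $\partial_tX^{\lambda,j}$ and $AX^{\lambda,j}=(Y^j-X^{\lambda,j})/\lambda$ are bounded. So it is a confined path with bounded driving field.

Let $j\to\infty$ and then $\lambda\to0$. By Lemma \ref{l:res}, there is a diagonal sequence $X^i$ with $\sup_t\|X^i_t-Y_t\|\to0$ and
\[
\varlimsup_i\int\|\partial_tX^i\|^2dt\le\int\|\partial_tY\|^2dt,\qquad\varlimsup_i\int\|AX^i\|^2dt\le\int\|AY\|^2dt .
\]
By \eqref{monoA}, $u^i\to u$ in $L^2$. Hence $\partial_tX^i$ and $AX^i$ converge weakly to $\partial_tY$ and $AY$, and the displayed bounds make both convergences strong. Thus $b^i$ converges strongly in $L^2$. Since $u^i\ge\epsilon$, the action on $[-M,M]$ converges as well.

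Finally, $X^i_0\to Y_0$ uniformly on $[-M,M]$, because these functions are monotone and $Y_0$ is continuous inside $J$. We take $\tilde X=X^i$ with $i$ large.
\end{proof}

\subsection{The perturbed system}
\begin{lemma}\label{l:follow}
For all $L,\kappa,c>0$ there is $M$ with the following property. Let $\hat X$ be a regular path on $\bb R$, of duration $T'\le T$, with $\hat X_0$ continuous and $\Iex^{[-2M,2M]}(\hat X)<c$. If $X^n_0\to\hat X_0$, then for every $\iota\in(0,1)$ the event
\[
E=\big\{\hat X_t(m-\iota)-\kappa\le X^n_t(m)\le\hat X_t(m+\iota)+\kappa\ \text{ for all }t\le T',\ |m|\le L\big\}
\]
satisfies $\varliminf\frac1n\log\bb P(E)\ge-c-\kappa$.
\end{lemma}
\begin{proof}
Choose $K>c$ with $c/(1-c/K)\le c+\kappa$, and take $M$ from Lemma \ref{l:local} with $\delta=\kappa/3$. Take $\tilde X$ and $H$ from Lemma \ref{l:dense}, with a precision smaller than $\kappa\sqrt\iota/3$.

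We introduce an auxiliary system $\tilde\xi$, confined to $J=[-M-1,M+1]$, whose walls and initial profile converge to those of $\tilde X$. It uses the clocks of $\xi$ for the labels $|k|<Mn$, and new clocks for its other labels.

Let $H_k(t)$ be the average of $H(t,\cdot)$ over $[k/n,(k+1)/n]$. Under $\bb Q$, the rate of each clock used by $\tilde\xi$ is multiplied by $e^{\pm H_k/n}$ whenever the corresponding jump of $\tilde\xi$ is possible. Under $\tilde{\bb P}$, this is done for the new clocks only. The clocks of $\xi$ have their original constant rates under $\tilde{\bb P}$, so their law is unchanged. Hence $\tilde{\bb P}(E)=\bb P(E)$ and $\tilde{\bb P}(\Lambda^c)\le e^{-Kn}$.

Since $H$ is bounded, Proposition \ref{p:limit} applies to $\tilde\xi$ under $\bb Q$. For smooth $G$, the difference
\[
\mc N^n(G)-\frac1n\int\sum_k(\sigma_k+\sigma_{k-1})G_kH_k\,dt,
\]
computed for $\tilde\xi$, is up to $O(1/n)$ the terminal value of a $\bb Q$-martingale of variance $O(1/n)$. So every limit point satisfies $ab=2uH$. By \eqref{monoA},
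\[
\frac12\frac d{dt}\|X-\tilde X\|^2\le\int\Big(-\frac{(u-\tilde u)^2}p+2\|H\|_\infty|u-\tilde u|\,|X-\tilde X|\Big)dm\le C\|X-\tilde X\|^2 .
\]
Therefore the limit is $(\tilde X,\tilde u)$. Only the clocks with $|k|<Mn$ contribute to the entropy of $\bb Q$ relative to $\tilde{\bb P}$, and so
\[
\frac1n\mathrm{Ent}(\bb Q|\tilde{\bb P})=\bb E_{\bb Q}\int\frac1{2n}\sum_{|k|<Mn}(r_k^++r_k^-)(\tilde\xi)\,H_k^2\,dt+o(1)\longrightarrow\Iex^{[-M,M]}(\tilde X)<c .
\]
By \eqref{ent1}, $\varlimsup\bb Q(\Lambda^c)\le c/K$.

For large $n$ we have $|\tilde\xi_k(0)-\xi_k(0)|\le\kappa n/3$ for $|k|<Mn$, because $\hat X_0$ is continuous. By comparison, $\xi^--\kappa n/3\le\tilde\xi\le\xi^++\kappa n/3$. On $\Lambda$ this gives $|\tilde\xi_k-\xi_k|\le2\kappa n/3$ for $|k|\le Ln$.

With $\bb Q$-probability tending to one, the profile of $\tilde\xi$ stays within $\kappa\sqrt\iota/3$ of $\hat X_t$ in $L^2(-M,M)$. Being monotone, it then satisfies the inequalities defining $E$ with $\kappa/3$ in place of $\kappa$. Thus $\varliminf\bb Q(E)\ge1-c/K$, and \eqref{ent1} concludes the proof.
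\end{proof}

\subsection{Detaching the tracer}
A macroscopically empty region may still contain $o(n)$ particles. They have to be cleared before the tracer can run back.

\begin{lemma}\label{l:back}
Let $\kappa>0$ and $y_-\le z\le y_+$, with $y_+-y_-\ge2\kappa$. For small $\epsilon$, consider the system confined to $[-\epsilon,\epsilon]$ with walls $y_\pm$. For every $s\in(0,T]$ there are $\epsilon'\in(0,\epsilon/2)$ and configurations $\zeta$ with $\zeta_{-\epsilon'n}\ge(y_+-2\kappa)n$ such that
\[
\varliminf_{n\to\infty}\frac1n\log\bb P_\zeta(z^n_s\le z+\kappa)\ge-f\cdot(y_+-z)-\kappa .
\]
\end{lemma}
\begin{proof}
Let $\xi^*$ be the configuration with $\xi^*_k=y_-n$ for $k<0$ and $\xi^*_k=y_+n$ for $k\ge0$. Write $s=s_1+s_2$, where $s_2=(y_+-z)/((p-q)n)$.

Start from $\xi^*$. The particles $k\ge0$ dominate a pile. For small $\epsilon$, \eqref{pile} shows that $z^n_t\ge y_+-\kappa$ on $[0,s]$ with probability tending to one. On this event the particles $k<0$ dominate a symmetric exclusion process between the walls $y_-$ and $y_+-\kappa$.

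In the stirring representation of that process, each particle is a reflected random walk on $O(n)$ sites. At time $s_1$ it lies within $\kappa n$ of the right wall with probability at least some $c_1>0$ independent of $n$. So with probability at least $c_1/2$, a fraction $c_1/2$ of the particles lie there. With $\epsilon'=c_1\epsilon/3$ we get, for large $n$,
\[
\bb P_{\xi^*}\big(\xi_{-\epsilon'n}(s_1)\ge(y_+-2\kappa)n\big)\ge c_1/3 .
\]
There are at most $\binom{Cn}{2\epsilon n}\le e^{\kappa n/2}$ configurations if $\epsilon$ is small. So some $\zeta$ as in the statement has $\bb P_{\xi^*}(\xi(s_1)=\zeta)\ge e^{-\kappa n}$. By \eqref{pi}, $\pi(\xi^*)\ge\pi(\zeta)$. Reversibility gives
\[
\bb P_\zeta(\xi(s_1)=\xi^*)\ge e^{-\kappa n}.
\]

Now start again from $\xi^*$ and run for time $s_2=O(1/n)$. The particles $k<0$ are dominated by the system in which all particles $k\ge0$ are deleted. By the stirring representation, that system stays below $(y_-+\kappa/2)n$ with probability tending to one. This event is independent of the clocks of the tracer. On it,
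\[
\xi_0(s_2)\le\max\Big(y_+n+U_{s_2},\ (y_-+\kappa/2)n+\max_{t\le s_2}(U_{s_2}-U_t)\Big),
\]
where $U_t$ is the number of right rings minus the number of left rings of the tracer up to time $t$.

Exchange the rates $p$ and $q$. Under the new law $U_t=-(p-q)n^2t+o(n)$ uniformly on $[0,s_2]$, with probability tending to one. The right-hand side above is then at most $(z+\kappa)n$. The old law has density $(p/q)^{U_{s_2}}=e^{-f\cdot(y_+-z)n+o(n)}$ with respect to the new one. The Markov property at time $s_1$ finishes the proof.
\end{proof}

\subsection{The lower bound for the pair}
\begin{proposition}\label{p:lower}
Let $\Iex(\bar X)+\Itr(z|\bar X_T)<\infty$ and $X^n_0\to\bar X_0$. For every $\delta>0$,
\[
\varliminf_{n\to\infty}\frac1n\log\bb P\big(D(X^n,\bar X)<\delta,\ |z^n_T-z|<\delta\big)\ge-\Iex(\bar X)-\Itr(z|\bar X_T).
\]
\end{proposition}
\begin{proof}
It is enough to prove the bound, for all $\delta$, with the one-sided condition $z^n_T<z+\delta$. Indeed, fix $\delta_1>0$. By Proposition \ref{p:upper2} and a finite covering of the possible values of $z^n_T$, the part of that event where $z^n_T\le z-\delta_1$ costs at least $f\delta_1/2$ more when $\delta$ is small. We may also pass to subsequences. Write $I=\Iex(\bar X)$ and $z_\pm=\bar X_T(0\pm)$.

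By Lemma \ref{l:tight}, we may assume that $X^n$ converges in law to a continuous process. Let $Z$ be a path in the support of the limit. Then $Z_0=\bar X_0$, and $\bb P(D(X^n,Z)\le\delta_n)\ge e^{-o(n)}$ for some $\delta_n\to0$. By Proposition \ref{p:upper}, $\Iex(Z)=0$. By Lemma \ref{l:smooth}, $Z_s$ is continuous for $0<s<T$.

We choose the parameters in the following order. First take $L$ large and $\kappa$ small, depending on $\delta$. Next take $\epsilon$ small enough for Lemma \ref{l:back} with $y_-=z_-$ and $y_+=z_++2\kappa$, and such that $\bar X_T(3\epsilon)\le z_++\kappa$. Then take $M$ from Lemma \ref{l:follow}, applied with $L+1$, $\kappa$ and $c=I+\kappa$. Finally take $s$ small, and let $\epsilon'$ and $\zeta$ be given by Lemma \ref{l:back}. We divide $[0,T]$ into three periods.

\emph{The period $[0,s]$.} We require that $X^n$ stay within $\delta_n$ of $Z$. This has probability $e^{-o(n)}$.

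\emph{The period $[s,T-s]$.} Follow $Z$ backwards from $Z_s$ to $\bar X_0$, and then follow all of $\bar X$. Speed up this path by the factor $r=(T+s)/(T-2s)$, and call the result $\hat X$.

On the reversed piece $b=-2u'/a$. The change of speed replaces $b$ by $rb+(r-1)u'/a$. By Lemma \ref{l:fisher}, $(u')^2/u$ is integrable over $[0,T]\times[-2M,2M]$ for both $Z$ and $\bar X$. Hence $\Iex^{[-2M,2M]}(\hat X)<I+\kappa$ for small $s$.

Apply Lemma \ref{l:follow} with a small $\iota<\epsilon'$, starting from the worst configuration allowed by the first period. The event $E$ of that lemma has conditional probability at least $e^{-n(I+2\kappa)-o(n)}$. On $E$, the process stays within $\delta/2$ of $\bar X$ up to time $T-s$, and
\begin{equation}\label{last}
X^n_{T-s}(-\epsilon')\le z_-+\kappa,\qquad X^n_{T-s}(2\epsilon)\le z_++2\kappa .
\end{equation}

\emph{The period $[T-s,T]$.} By \eqref{last}, $\xi_k(T-s)\le\zeta_k+2\kappa n$ for $|k|\le\epsilon n$. Run the confined system of Lemma \ref{l:back} from $\zeta$, with the clocks of $\xi$.

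By Lemma \ref{l:tight}, during this period $X^n$ moves by less than $\kappa\sqrt{\epsilon/2}$ in $L^2(-L,L)$, except with probability $e^{-Kn}$. Here $K$ is as large as we wish if $s$ is small. Outside this exceptional event we have $D(X^n,\bar X)<\delta$. Moreover, by monotonicity and \eqref{last}, $X^n_t(\pm\epsilon)\le y_\pm+2\kappa$ throughout the period.

The comparison principle then shows that the true tracer exceeds the confined one by at most $2\kappa$. So $z^n_T\le z+3\kappa$ and $D(X^n,\bar X)<\delta$ hold together with conditional probability at least
\[
\exp\big\{-n\big(f\cdot(z_++2\kappa-z)+\kappa+o(1)\big)\big\}-e^{-Kn}.
\]
Multiply the three bounds and let $\kappa\to0$.
\end{proof}

\subsection{Proof of the main results}\label{s:end}
\begin{proof}[Proof of Theorem \ref{t2}]
A sequence that satisfies an LDP with good rate function in a Polish space is exponentially tight. This applies to $X^n_0$. By Lemma \ref{l:tight} and the usual criterion \cite[Chapter 4]{FK}, $X^n$ is exponentially tight and discontinuous paths have infinite cost. Since $X^n_T(-1)\le z^n_T\le X^n_T(1)$, the pair is exponentially tight as well.

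Let $\bar X$ be continuous. The balls for $D$ form a base of its neighbourhoods. Proposition \ref{p:upper2} is uniform in the initial configuration. Proposition \ref{p:lower} holds for every sequence converging to $\bar X_0$. By a diagonal argument it therefore holds, up to an arbitrarily small error, uniformly over a small ball around $\bar X_0$.

Now condition on the initial configuration and use the LDP for $X^n_0$. As a neighbourhood shrinks to $(\bar X,z)$, its upper and lower exponential rates both tend to
\[
-\Iin(\bar X_0)-\Iex(\bar X)-\Itr(z|\bar X_T).
\]
This gives a weak LDP \cite[Theorem 4.1.11]{DZ}. Exponential tightness turns it into a full LDP with good rate function \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The LDP follows from Theorem \ref{t2} by contraction, with $T=1$ and $n=\sqrt t$. Since the joint rate function is good, $\mc I$ has a zero, and each zero has the form $X_1(0+)$ with $\Iin(X_0)=\Iex(X)=0$.

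For such a path, $X_0$ is linear on each half-line, with slopes $(1-\rho_\pm)/\rho_\pm$. Testing $a\partial_tX=u'$ against the translates of a fixed bump function, and using monotonicity, shows that $X_t-X_0$ is bounded. If $w$ is the difference of two such paths, then \eqref{mono} and Young's inequality give
\[
\frac d{dt}\int a\zeta^2w^2\,dm\le C\int(\zeta')^2w^2\,dm
\]
for $\zeta\in C_c^\infty(\bb R)$. As $w$ is bounded, the integrated inequality extends to $\zeta=1/\cosh m$. Gronwall's lemma gives $w=0$, so the zero is unique.

To prove \eqref{GC}, freeze the particles $\pm Mn$ and condition on their distance. Measure positions from the left one. The initial law is then proportional to $\pi(\xi)\,\chi^{-\xi_0}$, where
\[
\chi=\frac{p(1-\rho_+)}{q(1-\rho_-)} .
\]
By reversibility of $\pi$, a displacement $j$ of the confined tracer is exactly $\chi^j$ times as likely as the displacement $-j$. By Lemma \ref{l:local}, for large $M$ the true and the confined displacements differ by at most $\delta n$, except with probability $e^{-Kn}$. Since $\delta$ and $K$ are arbitrary, \eqref{GC} follows.
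\end{proof}

\end{document}
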